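\documentclass[12pt,twoside]{amsart}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\tdeg}{tdeg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{About matrix polynomial equations with arbitrary leading form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a solvability criterion for self-adjoint matrix polynomial equations that does not require the leading form to be non-degenerate. It contains the theorem of Netzer and Thom, and it is necessary and sufficient up to multiplication of the leading form by powers of $\tr(X^2)$. In every odd degree $d\geq 3$, non-degeneracy turns out not to be necessary and surjectivity not to be sufficient, which answers a question of these authors. For large matrices we also construct leading forms that force solvability where the topological degree gives no information. This includes the case of even degree and odd matrix size.
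\end{abstract}

\maketitle

Given self-adjoint $(2\times 2)$-matrices $A,B,C$, does the equation
$$\begin{pmatrix} x_{11}\tr(X^2) & {\rm Im}(x_{12})\,x_{12}^2\\ {\rm Im}(x_{12})\,x_{21}^2 & x_{22}\tr(X^2)\end{pmatrix}+XAX+BXB+C=0$$
have a self-adjoint solution $X=(x_{ij})$? Netzer and Thom \cite{nt} showed that a self-adjoint equation of odd degree is solvable if its leading form has no non-trivial self-adjoint zero, and they asked whether this assumption is minimal. The cubic part above vanishes at $X=e_{12}+e_{21}$, so their result does not apply. We will see in Example \ref{ex1} that a solution always exists.

\vspace{0.2cm}

Let $n\geq 2$ and $N=n^2$. A \emph{matrix polynomial} is a finite sum $p$ of maps $X\mapsto A_0XA_1\cdots XA_j$ with $A_i\in M_n(\mathbb C)$. It is \emph{self-adjoint} if $p(X)^*=p(X^*)$. The matrix units satisfy
$$e_{ai_1}Xe_{j_1i_2}X\cdots Xe_{j_db}=x_{i_1j_1}\cdots x_{i_dj_d}\,e_{ab},$$
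so the self-adjoint matrix polynomials are exactly the real polynomial self-maps of the space $M_n(\mathbb C)_h$ of self-adjoint matrices. We identify this space, normed by $\|X\|^2=\frac1n\tr(X^2)$, with euclidean $\mathbb R^N$ and write $\mathbb S$ for its unit sphere. Degrees, leading forms and zeros always refer to maps on this space. A zero is \emph{regular} if the differential is invertible there.

For $d\geq1$, let $\mathcal H_d$ be the space of homogeneous polynomial maps $\mathbb R^N\to\mathbb R^N$ of degree $d$, which we call \emph{forms}. We say that $F\in\mathcal H_d$ is \emph{universal} if $F+G$ has a zero for every self-adjoint $G$ of degree less than $d$. A form is \emph{non-degenerate} if it has no zero on $\mathbb S$. For a continuous map $g$ without zeros on $\mathbb S$, we write $\tdeg g$ for the topological degree of $g/\|g\|\colon\mathbb S\to\mathbb S$. If $F\in\mathcal H_d$ is non-degenerate, then $\tdeg F\equiv d \pmod 2$. For odd $d$ this is Borsuk's theorem, and for even $d$ pre-images come in antipodal pairs.

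Vanishing at a given point of $\mathbb S$ imposes $N$ conditions on a form, while $\dim\mathbb S=N-1$. So the non-degenerate forms are a dense open semi-algebraic subset of $\mathcal H_d$, and $\tdeg$ is constant on each of its finitely many components. For an \emph{arbitrary} $F\in\mathcal H_d$ we define
$$\Delta(F)=\{j\in\mathbb Z\mid F \mbox{ is a limit of non-degenerate } H\in\mathcal H_d \mbox{ with }\tdeg H=j\}.$$
This set is finite and non-empty, and it contains $\tdeg H$ for all non-degenerate $H$ near $F$. Let $\gamma(F)$ be the distance from $0$ to the convex hull of $\Delta(F)$. Thus $\gamma(F)>0$ means that the non-degenerate forms near $F$ all have positive, or all have negative, topological degree. Here is our main result.

\begin{thm}\label{main}
Let $F\in\mathcal H_d$ be any non-zero form.
\begin{enumerate}
\item[(i)] If $\gamma(F)>0$, then every self-adjoint matrix polynomial $p$ with leading form $F$ has a zero in $M_n(\mathbb C)_h$. If all zeros of $p$ are regular, there are at least $\gamma(F)$ of them.
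\item[(ii)] If $\gamma(F)=0$, then for every sufficiently large $k$ there is a self-adjoint matrix polynomial with leading form $\|X\|^{2k}F(X)$ and no zero in $M_n(\mathbb C)_h$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (i)]
Suppose that all zeros of $p$ are regular. By B\'ezout's theorem their number $r\geq0$ is finite. Both claims follow once we show $\gamma(F)\leq r$.

Consider the homogenization $P(s,x)=s^dp(x/s)$ on the unit sphere $S^N\subset\mathbb R\times\mathbb R^N$. We orient $S^N$ so that $x\mapsto(1,x)/\|(1,x)\|$ preserves orientation. The map $P$ has $r$ zeros with $s>0$ and $r$ zeros with $s<0$, all regular. By Sard's theorem there are homogeneous maps $P_\nu\to P$ of degree $d$ whose zeros on $S^N$ are all regular, and by B\'ezout's theorem each $P_\nu$ has at most $2d^N$ of them. After passing to a subsequence, these zeros form finitely many convergent sequences. Each of the $2r$ zeros of $P$ off the equator is the limit of exactly one sequence. Let $(0,v_1),\dots,(0,v_l)$ be the remaining limits.

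Choose $a\in\mathbb R^N$ with $\langle a,v_j\rangle\neq0$ for all $j$, and so small that $|\langle a,x\rangle|<|s|$ at the $2r$ zeros off the equator. For large $\nu$, the two forms
$$F_\nu^\pm(x)=P_\nu(\pm\langle a,x\rangle,x)$$
are non-degenerate. Moreover, $\tdeg F^\pm_\nu$ is the sum of the local degrees of the zeros of $P_\nu$ in the hemisphere $\{s>\pm\langle a,x\rangle\}$. A zero lies in both hemispheres, in exactly one, or in none, according as its limit has $s>0$, $s=0$ or $s<0$. The local degrees of all zeros of $P_\nu\colon S^N\to\mathbb R^N$ add up to $0$. Subtracting this sum cancels the zeros near the equator and gives
$$|\tdeg F_\nu^++\tdeg F_\nu^-|\leq 2r.$$
If $a$ is small enough and then $\nu$ is large enough, both degrees lie in $\Delta(F)$. Their mean lies in the convex hull of $\Delta(F)$, so $\gamma(F)\leq r$.
\end{proof}

For non-degenerate $F$ we have $\Delta(F)=\{\tdeg F\}$, and we recover \cite[Theorem 1 and Corollary 4]{nt}. Degree arguments for non-commutative equations go back to Eilenberg and Niven \cite{en}. Illmer and Netzer \cite{in} extended the odd degree result of \cite{nt} to systems over general real algebras, using Borsuk's theorem and again assuming non-degeneracy. Degenerate leading forms occur in the index estimates for planar gradient fields by Durfee \cite{du} and by Monsalve and Tib\u ar \cite{mt}. Related work also includes that of Arutyunov and Zhukovskiy \cite{az} on stable surjectivity of quadratic maps, and that of Bihan \cite{bi} on the degree of sparse maps on the positive orthant.

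The proof of (ii) needs some information on $\Delta(F)$. If $n$ is odd and $d$ is even, then $\Delta(F)=\{0\}$ for all $F$, because the antipodal map reverses the orientation of $\mathbb S$. In the other cases we can compute with the mildest degeneracies. Call a zero $v\in\mathbb S$ of a form $F$ \emph{simple} if the differential $DF_v$ has rank $N-1$. Its kernel is then $\mathbb Rv$.

\begin{prop}\label{simple}
Let $n$ be even or $d$ be odd. Suppose that $F\in\mathcal H_d$ has exactly $2r$ zeros on $\mathbb S$, all simple. Choose $y\neq 0$ outside the images of $DF$ at these zeros, such that $\pm y$ are regular values of $F$, and put
$$\delta(F)=\frac12\sum_{F(x)=\pm y}\sgn\det DF_x.$$
\begin{enumerate}
\item[(i)] For all $k\geq0$ we have $\Delta(\|X\|^{2k}F)\subseteq\{\delta(F)-r,\delta(F)-r+2,\dots,\delta(F)+r\}$, with equality for large $k$. In particular, $\delta(F)$ does not depend on $y$.
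\item[(ii)] Let $d$ be odd and let $y'$ lie outside the images of $DF$ at the zeros on $\mathbb S$. Then for small $\eta>0$ the map $F+\eta y'$ has no zero on $\mathbb S$, and $\tdeg(F+\eta y')=\delta(F)$.
\end{enumerate}
\end{prop}

\begin{proof}
For smooth $g\colon\mathbb S\to\mathbb R^N$, consider the solutions $(u,\tau)\in\mathbb S\times\mathbb R$ of $g(u)=\tau y$. Attach to each the sign $\iota=\sgn\det(y,Dg_ue_2,\dots,Dg_ue_N)$, where $(u,e_2,\dots,e_N)$ is a positive orthonormal basis. Suppose that $g$ has no zero and that all these signs are non-zero. Counting the pre-images of $\pm y/\|y\|$ under $g/\|g\|$ then gives $\tdeg g=\frac12\sum\iota\sgn\tau$.

For $g=F$, the solutions with $\tau\neq0$ correspond to the points $x=|\tau|^{-1/d}u$ with $F(x)=\pm y$, and $\iota\sgn\tau=\sgn\det DF_x$ by Euler's identity. The other solutions are the pairs $(v,0)$ with $F(v)=0$, and their signs $\iota(v)$ are non-zero by the choice of $y$. So all solutions are regular and finite in number. If $g$ is $C^1$-close to $F$, they move smoothly and no new ones appear. Let $\tau_v$ be the last coordinate of the solution near $(v,0)$. Then $g$ has no zero if and only if all $\tau_v$ are non-zero, and in this case
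\begin{equation}\label{count}
\tdeg g=\delta(F)+\frac12\sum_v\iota(v)\sgn\tau_v.
\end{equation}
Since $N(d-1)$ is even, we have $\iota(-v)=(-1)^{N+d(N-1)}\iota(v)=(-1)^d\iota(v)$.

If $g$ is a form of degree $d+2k$, then $\tau_{-v}=(-1)^d\tau_v$, so each of the $r$ pairs $\pm v$ contributes $\pm1$ to \eqref{count}. For large $k$ there is $H\in\mathcal H_{d+2k}$ that takes arbitrarily prescribed values $\pm y$ at one point of each pair. With $g=F+\eta H$ on $\mathbb S$ we get $\tau_v=\pm\eta$ at these points, so all combinations of signs occur. This proves (i).

For $g=F+\eta y'$ we have $\tau_{\pm v}=\eta\,\ell(y')/\ell(y)+o(\eta)$, where $\ell\neq0$ is a functional vanishing on the common image of $DF_v$ and $DF_{-v}$. For odd $d$ the contributions of $v$ and $-v$ thus cancel, which proves (ii).
\end{proof}

For even $d$, let $\mathcal W_d$ be the set of non-degenerate $H\in\mathcal H_d$ with $\tdeg H=0$. For odd $d$, let $\mathcal W_d$ be the set of $H\in\mathcal H_d$ that have exactly two zeros on $\mathbb S$, both simple, and satisfy $\Delta(H)=\{-1,1\}$. By Proposition \ref{simple}, such an $H$ has $\delta(H)=0$. In both cases $\mathcal W_d$ is semi-algebraic.

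\begin{prop}\label{wall}
If $\gamma(F)=0$, then $F$ lies in the closure of $\mathcal W_d$.
\end{prop}

\begin{proof}
This is clear if $n$ is odd and $d$ is even, so we exclude that case. Let $\mathcal B$ be the closure of the set of forms that have more than two zeros, or a non-simple zero, on $\mathbb S$. Vanishing at two given non-proportional points imposes $2N$ conditions. Having a non-simple zero at a given point imposes $N+2$ conditions. Since $\dim\mathbb S=N-1$, the semi-algebraic set $\mathcal B$ has codimension at least two. Hence $U\setminus\mathcal B$ is connected for every open ball $U$ around $F$.

The closed sets $\{H\mid\max\Delta(H)\geq0\}$ and $\{H\mid\min\Delta(H)\leq0\}$ cover $U\setminus\mathcal B$, and both meet it because $\gamma(F)=0$. So some $H\in U\setminus\mathcal B$ lies in both. By Proposition \ref{simple}, $\Delta(H)$ has diameter at most two. For even $d$ this gives $0\in\Delta(H)$, and for odd $d$ it gives $\Delta(H)=\{-1,1\}$. In either case $U$ meets $\mathcal W_d$.
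\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
We use two facts from \cite{bcr}. Every point in the closure of a semi-algebraic set is the starting point of an analytic semi-algebraic arc that runs in the set for all positive parameters. Moreover, a positive semi-algebraic function of $\theta>0$ exceeds some power of $\theta$ near $0$.

By Proposition \ref{wall}, there is such an arc $H_\theta$, analytic also at $\theta=0$, with $H_0=F$ and $H_\theta\in\mathcal W_d$ for $\theta>0$. We claim that there are $y\in\mathbb R^N$ and $K\in\mathbb N$ such that $H_\theta+\eta y$ has no zero on $\mathbb S$ and has topological degree $0$, whenever $\theta>0$ is small and $0<\eta\leq\theta^K$. For even $d$ take $y=0$. For odd $d$, semi-algebraicity gives a standard basis vector $y$ that lies outside the image of $DH_\theta$ at the two zeros, for all small $\theta>0$. By Proposition \ref{simple} (ii), the required property holds for $\eta$ in a maximal interval $(0,\eta(\theta))\subseteq(0,1)$. The function $\eta(\theta)$ is positive and semi-algebraic, and the claim follows.

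On a thin band $|s|\leq s_0$ in $S^N$ we now put
$$Q(s,x)=H_{s^2}(x/\|x\|)+s^{2K+1}y=(1-s^2)^{-d/2}H_{s^2}(x)+s^{2K+1}y.$$
This map has parity $d$, that is, $Q(-s,-x)=(-1)^dQ(s,x)$. It has no zeros with $s\neq0$, and it has topological degree $0$ on the sphere $s=s_0$. By Hopf's theorem it extends continuously and without zeros to the cap $s\geq s_0$. We extend it to the opposite cap by parity. As $Q$ is semi-algebraic on the band, there are $c>0$ and $L\geq1$ with $\|Q(s,x)\|\geq cs^{2L}$ on $S^N$.

Expand the last expression for $Q$ in powers of $s$, and let $T(s,x)$ be the sum of the terms of order less than $2L$. This is a polynomial map of parity $d$ with $T(0,x)=F(x)$. On $S^N$ we have $Q=T+s^{2L}R$, where $R$ is continuous and of parity $d$. By the Weierstrass theorem there is a polynomial map $R'$ with $\|R-R'\|<c$ on $S^N$, and by averaging we may assume that $R'$ has parity $d$. Then $P=T+s^{2L}R'$ has no zero on $S^N$ with $s\neq0$.

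The homogeneous components of $P$ have degrees congruent to $d$ modulo two. Multiplying them by powers of $s^2+\|x\|^2$, we make $P$ homogeneous of degree $d+2k$, for any large $k$, without changing it on $S^N$. Then $P(1,x)$ has no zero, and its leading form is $P(0,x)=\|x\|^{2k}F(x)$.
\end{proof}

The hypotheses in \cite[Theorem 1]{nt} only concern the restriction of the leading form to $\mathbb S$. We can now state the weakest possible hypothesis of this kind.

\begin{crl}\label{exact}
For a non-zero form $F$, the following are equivalent:
\begin{enumerate}
\item[(a)] Every self-adjoint matrix polynomial whose leading form agrees with $F$ on $\mathbb S$ has a self-adjoint zero.
\item[(b)] $\gamma(\|X\|^{2k}F)>0$ for all $k\geq0$.
\end{enumerate}
In the situation of Proposition \ref{simple}, they hold if and only if $|\delta(F)|>r$.
\end{crl}

\begin{proof}
After multiplication by a power of $1+\|X\|^2$, a polynomial as in (a) has leading form $\|X\|^{2k}F$ with $k\geq0$. Now apply Theorem \ref{main} and Proposition \ref{simple} (i).
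\end{proof}

We return to the question of Netzer and Thom. In odd degree, non-degenerate forms are universal and universal forms are surjective. Neither implication can be reversed, for any $n\geq2$ and any odd $d\geq3$.

\begin{exm}\label{ex1}
Write $X=ze_{12}+\bar ze_{21}+X'$ with $z=x_{12}$, and consider in these coordinates
$$F(z,X')=\big({\rm Im}(z)\,z^{d-1},\ \tr(X^2)^{(d-1)/2}X'\big).$$
The zeros of $F$ form the line $z\in\mathbb R$, $X'=0$. At its non-zero points the image of $DF$ is the hyperplane ${\rm Im}(z)=0$, so the zeros on $\mathbb S$ are simple and $r=1$. The equations $F=\pm(i,0)$ force $X'=0$ and have one solution on each of the $2(d-1)$ rays on which $z^{d-1}$ is imaginary. The map $z\mapsto{\rm Im}(z)z^{d-1}$ has Jacobian determinant $d(d-1)|z|^{2d-4}{\rm Im}(z)^2$, so $\det DF>0$ at all these solutions. Hence $\delta(F)=d-1>r$, and the degenerate form $F$ is universal. The case $n=2$, $d=3$ settles our opening equation.
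\end{exm}

\begin{exm}
Split $\mathbb R^N=\mathbb R^3\times\mathbb R^{N-3}$ and view $x\in\mathbb R^3$ as the quaternion $x_1{\bf i}+x_2{\bf j}+x_3{\bf k}$. The quaternion $q(x)=(1+x)(x_1{\bf i}+{\bf j})(1-x)$ is purely imaginary and never zero. The leading form of $q$ is $x_1(2x_1x-|x|^2{\bf i})$. For every unit vector $y$ it sends $y+{\bf i}$ to $2(1+y_1)^2y$, and since it is odd, it is surjective. Therefore
$$p(x,x')=\big((1+|x|^2)^{(d-3)/2}q(x),\ |x'|^{d-1}x'\big)$$
has a surjective leading form of degree $d$, but no zero.
\end{exm}

\vspace{0.2cm}

It is natural to hope that one can take $k=0$ in Theorem \ref{main} (ii), so that $F$ would be universal exactly when $\gamma(F)>0$. There would then be no universal forms at all for odd $n$ and even $d$. This hope fails in every degree $d\geq2$, because there is a second, algebraic reason for solvability.

\begin{thm}\label{second}
Let $d\geq2$ and let $n$ be sufficiently large, depending on $d$. Then $\mathcal H_d$ contains an open set of universal forms that meets $\mathcal W_d$. In particular, there are universal forms with $\gamma(F)=0$. For even $d$ there are non-degenerate universal forms of topological degree zero, whether $n$ is even or odd.
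\end{thm}

We will construct a form $F_0$ with so many simple zeros that every perturbation of lower order, other than a translation, is detected at one of them. For suitable forms near $F_0$, the intermediate value theorem then produces a solution close to one of these zero lines. We use coordinates $(x_1,\dots,x_{N-1},t)$ on $\mathbb R^N$.

A \emph{hypergraph} will mean a finite set of vertices with a family of $d$-element subsets, called edges. We need the following extension property.
\begin{enumerate}
\item[(E)] Let $T$ be a set of at most $d+1$ vertices. Then every extension of the hypergraph induced on $T$ by at most $2d$ new vertices occurs as an induced subhypergraph, with $T$ fixed pointwise.
\end{enumerate}
In a uniformly random hypergraph, each of these polynomially many requirements can be tested on linearly many disjoint sets of new vertices, so it fails with exponentially small probability. Hence there is $\kappa=\kappa(d)$ such that hypergraphs with (E) exist on any number of vertices from $\kappa$ on. We fix one of each size.

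Divide the indices $1,\dots,N-1$ into \emph{standard blocks} $b=1,\dots,m$ of size $2\kappa$ and one extra block $b=0$ of size in $[2\kappa,4\kappa)$. Note that $m\to\infty$ as $n\to\infty$. Cover each block by two copies of one of the fixed hypergraphs, in the same way for all standard blocks. The copies are disjoint, except that they share one corresponding vertex if the extra block has odd size. Let $\sigma$ be the involution that exchanges the two copies in every block. With $x^e=\prod_{i\in e}x_i$, put
$$f(x)=\sum_{e\ {\rm edge}}\pm\, x^e=\sum_{b=0}^mf_b,$$
where the sign is $+$ on the first and $-$ on the second copy of each block, and $f_b$ collects the edges of block $b$. Thus $f\circ\sigma=-f$. For $b\geq1$ we have $f_b=f_*(x^{(b)})$, where $x^{(b)}$ denotes the variables of block $b$ and $f_*$ is a fixed polynomial. Let $h(u)=u(u-1)\cdots(u-d+1)$ and
$$F_0(x,t)=\big(t^dh(x_1/t),\dots,t^dh(x_{N-1}/t),f(x)\big)\in\mathcal H_d.$$

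Let $\Omega=\{0,\dots,d-1\}^{N-1}$. Let $V$ be the set of $v\in\Omega$ such that $f(v)=0$ and each $\omega\in\{0,\dots,d-1\}^{2\kappa}$ occurs at least $d$ times among $v^{(1)},\dots,v^{(m)}$. This set is invariant under permutations of the standard blocks. Every function on $\Omega$ is given by a unique polynomial of degree less than $d$ in each variable, and the \emph{degree} of the function is the total degree of this polynomial. Parts of top degree multiply as in the graded algebra
$$\mathcal A=\mathbb R[x_1,\dots,x_{N-1}]/(x_1^d,\dots,x_{N-1}^d).$$
Part (i) of the next proposition is modelled on known facts about slices of the Boolean cube, see \cite{fm}, and uses the symmetrization of Minsky and Papert \cite{mp}. Part (ii) is the usual commutator argument for raising operators, as in \cite{pr}.

\begin{prop}\label{algebra}
The following statements hold.
\begin{enumerate}
\item[(i)] For every $j$ there is $j'$ such that, for all large $m$, each function on $\Omega$ of degree at most $j$ that vanishes on $V$ equals $fC$ for a function $C$ of degree at most $j'$.
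\item[(ii)] Let $0\neq C\in\mathcal A$ be homogeneous of degree less than $m/2$. Then $fC$ contains a monomial $x^ex^\beta$, where $e$ is an edge in a standard block not involved in $x^\beta$. In particular, $fC\neq0$.
\item[(iii)] Let $\zeta_i\in x_i\mathcal A$, and assume that each monomial of $\zeta_i$ has degree at most $d-1$ in the variables other than $x_i$. If $\sum_i\zeta_i\partial_if=0$ in $\mathcal A$, then all $\zeta_i$ vanish.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We may fix the values of a bounded number of variables, divide for each choice separately, and reassemble the quotients with indicator functions. This raises the degree of the quotient by a bounded amount. So we drop the extra block and prove the claim with $f$ replaced by $\tau+\sum_{b\geq1}f_b$, also in the definition of $V$. Here $\tau\in\mathbb Z$ is arbitrary, and the lower bound on $m$ may depend on $\tau$. We use induction on $j$, starting with the zero function for $j=-1$.

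Let $\Psi$ have degree at most $j$ and vanish on $V$, and let $\pi$ exchange two blocks. For fixed values in these two blocks, $\Psi-\Psi\circ\pi$ has degree at most $j-1$ in the other blocks. The induction hypothesis applies to it, with $\tau$ shifted by one of finitely many integers. Hence $\Psi-\Psi\circ\pi$ lies in $J=\{fC\mid\deg C\leq j'\}$, for a suitable $j'$ depending only on $j$. The vector space $J$ is invariant under block permutations, so $\Psi$ is congruent modulo $J$ to its average over all of them. We may thus assume that $\Psi$ is symmetric in the blocks.

Each monomial involves at most $j$ blocks, so $\Psi$ is now a polynomial of degree at most $j$ in the numbers $m_\omega=|\{b\mid x^{(b)}=\omega\}|$. This polynomial vanishes at all integer points with all $m_\omega\geq d$ of the affine space
$$\sum_\omega m_\omega=m,\qquad\tau+\sum_\omega f_*(\omega)m_\omega=0.$$
We have $\sum_\omega f_*(\omega)=0$, and $f_*$ takes the values $0,1,-1$. So this space has an integer point at a distance from $(m/d^{2\kappa})_\omega$ that is bounded independently of $m$. Its direction space is rational and independent of $m$. For large $m$, the polynomial therefore vanishes on a full-dimensional lattice box with $j+1$ points along each side, and hence on the whole affine space. On the hyperplane $\sum m_\omega=m$ it is thus the product of $f=\tau+\sum f_*(\omega)m_\omega$ and a polynomial of degree less than $j$ in the $m_\omega$. Each $m_\omega$ has degree at most $2\kappa(d-1)$ in $x$, which completes the induction.

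(ii) Let $r<m/2$ be the largest number of standard blocks involved in a monomial of $C$, and let $C'$ be the sum of the terms that involve $r$ of them. Declare the monomials to be orthonormal. Let $\Pi_b$ be the projection onto the monomials not involving block $b$, and put $U_b=f_b\Pi_b$ and $U=\sum_{b\geq1}U_b$. The terms of $fC$ that involve $r+1$ standard blocks add up to $UC'$. For $b\neq b'$ the operators $U_b$ and $U_{b'}^*$ commute. Moreover, $U_b^*U_b=\|f_*\|^2\Pi_b$ and $U_bU_b^*\leq\|f_*\|^2(1-\Pi_b)$. Hence
$$\|UC'\|^2\geq\langle(U^*U-UU^*)C',C'\rangle\geq\|f_*\|^2(m-2r)\|C'\|^2>0,$$
and any monomial of $UC'$ is as required.

(iii) For $x_ix^\beta\neq0$, let $c_i(\beta)$ be the coefficient of $x_ix^\beta$ in $\zeta_i$. For each monomial $x^\alpha\neq0$, the relation gives
\begin{equation}\label{coef}
\sum_{e\subseteq{\rm supp}(\alpha)}\pm\sum_{j\in e}c_j(\alpha-e)=0,
\end{equation}
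where edges are identified with their indicator vectors. Let $T$ be the support of $x_ix^\beta$. If $|T|>d$, then $c_i(\beta)=0$ by assumption. For $|T|\leq d$ we distinguish three cases. New vertices are always chosen by (E) in one copy that contains $i$, and contains $T$ if $T$ is an edge. They are chosen different from the shared vertex. Thus all edges that occur carry the same sign.

First, suppose that $T$ is not an edge and $\beta_i=0$. Choose a set $S$ of $d$ new vertices such that the edges inside $T\cup S$ are exactly the $d$-element subsets of $S\cup\{i\}$. Each such $e$ is the only edge in the support of $x^ex^\beta$, so $\sum_{j\in e}c_j(\beta)=0$. These $d+1$ equations force $c_i(\beta)=0$.

Second, suppose that $T$ is not an edge and $\beta_i>0$. Then $d\geq3$. Choose an edge $e$ with $e\cap T=\{i\}$ that is the only edge inside $T\cup e$. Again $\sum_{j\in e}c_j(\beta)=0$. For $j\in e\setminus\{i\}$ the set $T\cup\{j\}$ is not an edge and $\beta_j=0$, so $c_j(\beta)=0$ by what we have shown. Hence $c_i(\beta)=0$.

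Third, suppose that $T$ is an edge. By assumption we need only consider $x_ix^\beta=x_i^ax^T$. Choose edges $T',T''$ such that any two of $T,T',T''$ meet exactly in $i$ and the union of the three contains no other edge. Let $y,y',y''$ be the coefficients of $x_i^ax^T$, $x_i^ax^{T'}$, $x_i^ax^{T''}$ in $\zeta_i$. Apply \eqref{coef} to $x_i^ax^{T\cup T'}$. The terms with $j\neq i$ belong to monomials whose support is not an edge, so they vanish, and $y+y'=0$. Likewise $y+y''=y'+y''=0$, whence $y=0$.
\end{proof}

To a polynomial map $G=(G_1,\dots,G_N)$ we attach the following functions on $\Omega$:
$$\xi_i=\frac{G_i(x,1)}{h'(x_i)}\quad(i<N),\qquad\Psi_G=G_N(x,1)-\sum_{i<N}\xi_i\,\partial_if.$$
For the directional derivative $G=\partial_aF_0$, with $a\in\mathbb R^N$, one finds $\xi_i=a_i-a_Nx_i$ and $\Psi_G=d\,a_Nf$, which vanishes on $V$. The converse is the key step.

\begin{prop}\label{rigid}
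Let $m$ be large, and let $G$ be homogeneous with $\Psi_G=0$ on $V$. If $G$ has degree $d-1$, then $G=\partial_aF_0$ for a unique $a\in\mathbb R^N$. If $G$ has smaller degree, then $G=0$.
\end{prop}

\begin{proof}
We start with an observation.
\begin{enumerate}
\item[($*$)] If $q$ is a polynomial of degree less than $d$, then the top degree part of the function $q(x)/h'(x_i)$ is a combination of monomials $x_i^lx^\alpha$ with $\alpha_i=0$ and $|\alpha|\leq l\leq d-1$.
\end{enumerate}
Indeed, let $\pi_0,\dots,\pi_{d-1}$ be the orthogonal polynomials for the counting measure on the roots of $h$. By Lagrange interpolation, $\sum_{h(u)=0}u^j/h'(u)=0$ for $0\leq j\leq d-2$. So $u^j/h'(u)$ is a combination of the $\pi_l$ with $l\geq d-1-j$. Hence $q(x)/h'(x_i)$ is a combination of functions $\pi_l(x_i)x^\alpha$ with $\alpha_i=0$ and $|\alpha|\leq l$. These have distinct top monomials, and $(*)$ follows.

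We also put $z=(d-1)/2$ and $E=\sum_i\partial_if=\sum_bE_b$, where $E_b=\sum_i\partial_if_b$. Each $E_b$ is non-zero. Indeed, if $e$ is an edge avoiding the shared vertex and $j\in e$, then all contributions to the monomial $x^{e\setminus\{j\}}$ have the same sign.

Now let $G$ have degree $d-1$. Since $\deg\Psi_G\leq3(d-1)$, Proposition \ref{algebra} (i) gives
\begin{equation}\label{div}
\sum_i\xi_i\partial_if-G_N(x,1)=fC\quad\mbox{on }\Omega,
\end{equation}
with $\deg C<m/2$ if $m$ is large. Let $\mu=\max_i\deg\xi_i$, and suppose that $\mu\geq1$. By Proposition \ref{algebra} (ii) we have $\deg C\leq\mu-1$. Writing $\bar\xi_i$ and $\bar C$ for the parts of degree $\mu$ and $\mu-1$, we get $\sum_i\bar\xi_i\partial_if=f\bar C$ in $\mathcal A$. By $(*)$ we have $\bar\xi_i\in x_i\mathcal A$.

If $\bar C\neq0$, then $f\bar C$ contains a monomial of degree exactly $d$ in some block $b$, again by Proposition \ref{algebra} (ii). It must equal some $x_i^lx^\alpha x^{e\setminus\{i\}}$ with $i\in e$ and $l,\alpha$ as in $(*)$. The latter monomial has degree less than $d$ outside the block of $i$. So $i$ lies in block $b$ and $l=1$, whence $\mu=l+|\alpha|\leq2$. Thus $\bar C$ is zero or of degree at most one. By Euler's identity, Proposition \ref{algebra} (iii) now applies to $\zeta_i=\bar\xi_i-x_i\bar C/d$ and yields
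$$\bar\xi_i=\lambda x_i\quad\mbox{for all }i,\qquad\mbox{where }\lambda=\bar C/d.$$
In particular, $\lambda\neq0$ and $\mu\leq2$.

Suppose that $\mu=2$, so that $\lambda=\sum_b\lambda_b$ is a linear form, split according to blocks. The polynomial $(u-z)h'(u)-d\,h(u)$ has degree at most $d-2$. Hence $(*)$ applies to $\xi_i-\lambda\cdot(x_i-z)$. This function has degree at most one, so it equals $c_ix_i+c_i'$ for some constants. Equation \eqref{div} becomes
$$\sum_i(c_ix_i+c_i')\partial_if-z\lambda E-G_N(x,1)=f\cdot(C-d\lambda).$$
Here $C-d\lambda$ is constant. Comparing the terms of degree $d$ that involve two different blocks $b,b'$, we find $\lambda_bE_{b'}+\lambda_{b'}E_b=0$. Since the blocks use disjoint variables, $\lambda_b=\rho_bE_b$ for real numbers $\rho_b$ with $\rho_b+\rho_{b'}=0$ whenever $b\neq b'$. There are at least three blocks, so $\lambda=0$, a contradiction.

Therefore $\mu\leq1$, and in all cases $\xi_i=a_i-a_Nx_i$ for some $a\in\mathbb R^N$. After subtracting $\partial_aF_0$ from $G$, all $\xi_i$ vanish. Then \eqref{div} and Proposition \ref{algebra} (ii) give $G_N(x,1)=0$ on $\Omega$ as well, because this function has degree less than $d$. Polynomials of degree less than $d$ are determined by their values on $\Omega$, so the difference is zero.

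Next, suppose that $\partial_aF_0$ vanishes on the hyperplane $t=0$. Its first $N-1$ components there are $d(a_i-za_N)x_i^{d-1}$, so $a_i=za_N$. Its last component is then $za_NE$, so $a=0$. This proves uniqueness. Finally, let $G$ have degree $d-1-j$ with $j\geq1$. Then $\Psi_{t^jG}=\Psi_G$, so $t^jG=\partial_aF_0$ for some $a$. Hence $a=0$ and $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
We first construct a homogeneous polynomial $w(x)$ of degree $d$, without zeros on $V$, such that $w\circ\sigma=-w$ and
\begin{equation}\label{orth}
\sum_{v\in V}w(v)\Psi_G(v)=0\quad\mbox{whenever }\deg G\leq d-2.
\end{equation}
Choose non-zero linear forms $\ell_1,\dots,\ell_d$ in the variables of a standard block, with $\ell_1$ odd and the others even under $\sigma$. For distinct standard blocks $b_1,b_1',\dots,b_d,b_d'$, consider
$$\prod_{j=1}^d\big(\ell_j(x^{(b_j)})-\ell_j(x^{(b'_j)})\big).$$
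If $\deg G\leq d-2$, then $\Psi_G$ is a sum of functions that each depend on at most $d-1$ blocks. Each of them misses some pair $b_j,b_j'$. Exchanging this pair preserves $V$ and changes the sign of the product, so the product satisfies \eqref{orth}. By the definition of $V$, at each $v\in V$ one of these products is non-zero. A generic linear combination of them is the required $w$.

Let $v\in V$, and let $q$ be a polynomial map of degree at most $d$ in a small open ball around $F_0$. By the implicit function theorem, the equations $q_i(x,1)=0$, $i<N$, have a unique solution $x_v(q)$ near $v$. Put $\varphi_v(q)=q_N(x_v(q),1)$. This function is smooth, it vanishes at $F_0$, and its differential there is $G\mapsto\Psi_G(v)$. If $\varphi_v(q)=0$, then $q$ has a zero. Let $\mathcal O$ be the open set of forms $F\in\mathcal H_d$ in the ball with
$$w(v)\varphi_v(F)>0\quad\mbox{for all }v\in V.$$
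We claim that all forms in $\mathcal O$ that are sufficiently close to $F_0$ are universal.

Otherwise there are polynomial maps $p_\nu$ without zeros whose leading forms $F_\nu\in\mathcal O$ converge to $F_0$. For a map $p$ of degree $d$ with homogeneous components $p^{(j)}$, write
$$p[s]=\sum_{j=0}^ds^jp^{(d-j)}.$$
For $s\neq0$ this is $s^dp(\,\cdot\,/s)$, so $p_\nu[s]$ has no zero. Fix a linear complement $W$ of $\{\partial_aF_0\mid a\in\mathbb R^N\}$ in $\mathcal H_{d-1}$. Since $a\mapsto\partial_aF_0$ is injective, $W$ is also a complement of $\{\partial_aF_\nu\mid a\in\mathbb R^N\}$ for large $\nu$. After translating the argument of $p_\nu$, we may thus assume $p_\nu^{(d-1)}\in W$. Note that $p_\nu\neq F_\nu$, because $p_\nu(0)\neq0$. Replacing $p_\nu$ by a suitable $p_\nu[s]$, we may also assume that $p_\nu-F_\nu$ has norm one, for some fixed norm on coefficients. A subsequence then converges to a map $p\neq F_0$ with leading form $F_0$ and $p^{(d-1)}\in W$.

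Let $j\geq1$ be minimal with $G=p^{(d-j)}\neq0$. Then
$$\varphi_v(p[s])=s^j\Psi_G(v)+O(|s|^{j+1}),$$
and $\Psi_G$ does not vanish identically on $V$, by Proposition \ref{rigid}. It follows that $w(v)\varphi_v(p[s_1])<0$ for some $v\in V$ and some arbitrarily small $s_1\neq0$. For $j=1$ we achieve this by the choice of the sign of $s_1$, and for $j\geq2$ we use \eqref{orth}. For large $\nu$, the continuous function $s\mapsto w(v)\varphi_v(p_\nu[s])$ is defined between $0$ and $s_1$ and is negative at $s_1$. It is positive at $0$, since $F_\nu\in\mathcal O$. So it vanishes at some $s\neq0$, and $p_\nu[s]$ has a zero. This contradiction proves the claim.

We have obtained an open set of universal forms. For small $\varepsilon>0$ it contains $F=F_0+(0,\dots,0,\varepsilon w)$, because $\varphi_v(F)=\varepsilon w(v)$. Let $\sigma$ act on $\mathbb R^N$ fixing the last coordinate, and let $\rho$ change the sign of that coordinate. The involution $H\mapsto\rho\circ\sigma\circ H\circ\sigma$ of $\mathcal H_d$ fixes $F$ and changes the sign of $\tdeg$. Hence $\Delta(F)=-\Delta(F)$ and $\gamma(F)=0$. By Proposition \ref{wall}, our open set meets $\mathcal W_d$.
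\end{proof}

By Theorems \ref{main} and \ref{second}, a form $F$ can be universal while $\|X\|^{2k}F$ is not. So no condition on the restriction to $\mathbb S$ alone can characterize universal forms. We do not obtain a characterization of them in a fixed degree. The bound on $n$ coming from our proof is large, and we do not know whether Theorem \ref{second} holds for small sizes such as $n=3$.

\vspace{0.2cm}

We close with several variables. Let $p_1,\dots,p_k$ be self-adjoint matrix polynomials in $X_1,\dots,X_k$ of positive degrees $d_1,\dots,d_k$, and let $F$ be the tuple of their leading forms. A tuple of forms is non-degenerate if it has no non-trivial common zero in $M_n(\mathbb C)_h^k$. Define $\Delta(F)$ and $\gamma(F)$ as before, using non-degenerate tuples of the same degrees $d_1,\dots,d_k$.

\begin{thm}
If $\gamma(F)>0$, then $p_1,\dots,p_k$ have a common zero in $M_n(\mathbb C)_h^k$.
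\end{thm}

\begin{proof}
Homogenize each $p_i$ in its own degree. The proof of Theorem \ref{main} (i) then applies on the sphere $S^{kN}$, with the B\'ezout bound $2(d_1\cdots d_k)^N$ in place of $2d^N$.
\end{proof}

By Borsuk's theorem this contains \cite[Theorem 5]{nt}. The proof works for square polynomial systems on any finite-dimensional real vector space, so it also extends \cite[Theorem 3.3]{in}, over $\mathbb R$, to degenerate leading forms.

\begin{thebibliography}{99}

\bibitem{az} A.~V. Arutyunov and S.~E. Zhukovskiy, \emph{Properties of surjective real quadratic maps}, Sb. Math. \textbf{207} (2016), 1187--1214.

\bibitem{bi} F. Bihan, \emph{Topological degree of sparse polynomial maps}, arXiv:2610.29808.

\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{du} A.~H. Durfee, \emph{The index of ${\rm grad}\, f(x,y)$}, arXiv:alg-geom/9506002.

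\bibitem{en} S. Eilenberg and I. Niven, \emph{The ``fundamental theorem of algebra'' for quaternions}, Bull. Amer. Math. Soc. \textbf{50} (1944), 246--248.

\bibitem{fm} Y. Filmus and E. Mossel, \emph{Harmonicity and invariance on slices of the Boolean cube}, arXiv:1507.02713.

\bibitem{in} M. Illmer and T. Netzer, \emph{A note on polynomial equations over algebras}, arXiv:2209.14725.

\bibitem{mp} M. Minsky and S. Papert, \emph{Perceptrons}, MIT Press, 1969.

\bibitem{mt} G.~E. Monsalve and M. Tib\u ar, \emph{Global index of real polynomials}, arXiv:2303.16496.

\bibitem{nt} T. Netzer and A. Thom, \emph{About the solvability of matrix polynomial equations}, arXiv:1608.04204.

\bibitem{pr} R.~A. Proctor, \emph{Representations of $\mathfrak{sl}(2,\mathbb C)$ on posets and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 275--280.

\end{thebibliography}

\end{document}
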